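\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\D{{\cal D}}
\def\G{{\cal G}}
\def\B{{\cal B}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\N{{\cal N}}
\def\k{\kappa}
\def\Lm{\Lambda}
\def\al{\alpha}
\def\Ad{{\rm Ad}}
\def\tr{\triangleright}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}:\ }
\newcommand{\stopproof}{\par\rightline{\#}}

\begin{document}

\title{A short proof of the moment map theorems\\ for a twisted Heisenberg double}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klim\v c\'\i k proved that a decomposable twisted Heisenberg double is
symplectic, that its left and right $G$-actions are (anomalous) Poisson-Lie
symmetries, and that a product of their moment maps is a non-anomalous moment map
of a quasi-adjoint action. We prove these results again, in full generality,
without calculating the inverse of the Poisson bivector or the anomalies which
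have to cancel in the product. The first two statements are read off from two
splittings of the tangent space, and the third follows from an identity between
cosets. The same argument gives his criterion for a subsymmetry to be
non-anomalous, together with its converse and with one hypothesis fewer.
\end{abstract}

\section{Introduction}

A Poisson-Lie symmetry \cite{ST1} is generated by a moment map with values in a
group, and it can be gauged when this map is Poisson. The twisted Heisenberg
doubles of Semenov-Tian-Shansky \cite{ST2}, which serve as phase spaces of deformed
WZW models \cite{K04,K}, carry two natural moment maps which in general fail this
test. Klim\v c\'\i k showed in \cite{K} that they nevertheless generate symmetries,
and that Poisson moment maps can be built out of them. Our purpose is to give a
simpler proof of these results, that is, of all three theorems of \cite{K}.

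\medskip

\noindent We begin with the definitions and the statements. As in those theorems,
all groups are finite-dimensional. We write $KX$ and $XK$ for the left and the
right translate of a Lie algebra element $X$ to a point $K$. The derivatives of a
function along these two vectors are $\nabla^R_X$ and $\nabla^L_X$, respectively.
Repeated indices are summed.

\head{Definition 1} Let $M$ be a symplectic manifold with Poisson bivector $\al$,
let $(B,\{.,.\}_B)$ be a Poisson-Lie group and let $\mu:M\to B$ be smooth. For
$y\in Fun(B)$, denote by $\phi(y)$ the right-invariant $1$-form which equals $dy$
at the unit $e$, and set
$$w_\mu(y)=\al(.,\mu^*\phi(y)).$$
The map $\mu$ \emph{realizes a Poisson-Lie symmetry} if
$[w_\mu(x),w_\mu(y)]=-w_\mu(\{x,y\}_B)$ for all $x,y$. The symmetry is
\emph{global} if the fields $w_\mu(y)$ are the generators of a group action, and
\emph{non-anomalous} if $\mu$ is Poisson.

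\head{Definition 2} Let $D$ be a Lie group with a bi-invariant non-degenerate metric
$(.,.)$. Let $G,B$ be subgroups whose Lie algebras $\G,\B$ are isotropic and
complementary in $\D=Lie(D)$, with bases satisfying $(T^i,t_j)=\delta^i_j$. Let $\k$ be an
isometric automorphism of $D$. The \emph{twisted Heisenberg double} $(D,\k)$ is the
manifold $D$ with the bracket
\begin{equation}\label{STS}
\{f_1,f_2\}_D=\nabla^R_{T^i}f_1\,\nabla^R_{t_i}f_2
-\nabla^L_{\k(t_i)}f_1\,\nabla^L_{\k(T^i)}f_2 .
\end{equation}
It is \emph{decomposable} if every $K\in D$ has unique factorizations
\begin{equation}\label{fact}
K=\k(\Lm_L(K))\,\Xi_R(K)^{-1}=\k(\Xi_L(K))\,\Lm_R(K)^{-1},
\end{equation}
with smooth maps $\Lm_L,\Lm_R:D\to B$ and $\Xi_L,\Xi_R:D\to G$.

\head{Explanations} In Sweedler's notation $\phi(y)=dy'S(y'')$, so Definition 1 is
the one of \cite[Sec.~2.2]{K}. Two standard facts belong to the setting, here as
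in \cite{K}. First, (\ref{STS}) is a Poisson bracket \cite{ST2}. Second, if $\cL$ is
an isotropic subalgebra of $\D$ complementary to $\B$, and $X^i$ is its basis dual
to $t_i$, then
\begin{equation}\label{PL}
\{x,y\}_\cL(b)=-(X^i,\Ad_bX^k)\,\nabla^L_{t_i}x(b)\,\nabla^R_{t_k}y(b)
\end{equation}
is a Poisson-Lie bracket on $B$ (see \cite{LW} and, for this formula,
\cite[Prop.~4.5]{K04}). We quote nothing else, and these two facts serve only to
justify the words ``Poisson'' and ``Poisson-Lie''. The choices
$\cL=\G,\k(\G),\k^{-1}(\G)$ give the brackets (11), (19a), (19b) of \cite{K}. Unless
another one is named, $B$ carries $\{.,.\}_\G$.

\head{Theorem 1} Let $(D,\k)$ be decomposable. Then:

\smallskip
\noindent a) The bracket (\ref{STS}) is symplectic.

\noindent b) The maps $\Lm_L$ and $\Lm_R$ realize global, possibly anomalous,
Poisson-Lie symmetries. The respective actions of $h\in G$ are
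\begin{equation}\label{chiral}
h\tr K=\k(h)K,\qquad h\tr K=Kh^{-1}.
\end{equation}

\head{Theorem 2} Let $(D,\k)$ be decomposable, let $\k(B)=B$, and put
$$B_L(K)=\k(\Lm_L(K))\Lm_R(K),\qquad B_R(K)=\k^{-1}(\Lm_R(K))\Lm_L(K).$$
Then $B_L$ is a Poisson map to $(B,\{.,.\}_{\k(\G)})$ and $B_R$ is a Poisson map to
$(B,\{.,.\}_{\k^{-1}(\G)})$. They realize global Poisson-Lie symmetries, with the
respective actions of $h\in G$
\begin{align}
h\tr K&=\k(h)\,K\,\Xi_R\bigl(\k[h\Lm_L(K)]\bigr),\label{qL}\\
h\tr K&=\k\bigl[\Xi_L\bigl(\Lm_R(K)^{-1}h^{-1}\bigr)\bigr]^{-1}K\,h^{-1}.\label{qR}
\end{align}

\head{Theorem 3} Let $(D,\k)$ be decomposable. Let $N$ be a closed normal subgroup of
$B$, with Lie algebra $\N$ and quotient map $\rho:B\to C=B/N$, such that
$\rho^*Fun(C)$ is a Poisson subalgebra of $Fun(B)$. Then $\nu_R=\rho\circ\Lm_R$
realizes a Poisson-Lie symmetry, whose symmetry group is the connected subgroup
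$H\subset G$ with Lie algebra $\cH=\G\cap\N^\perp$. It is non-anomalous if and only if
$P_\k(\cH)\subset\N$, where $P_\k$ projects $\D$ on $\B$ along $\k(\G)$.

\medskip

\noindent The target brackets in Theorem 2 are those for which it is proved in
\cite{K}. Theorem 3 is stated there with the extra assumption $\k(B)=B$ and without
the ``only if'' part.

\medskip

\noindent The proof in \cite{K} inverts the Poisson bivector, calculates the anomalous
brackets of $\Lm_L$ and $\Lm_R$, and uses them to evaluate the commutators of the
fields $w_\mu(y)$. The actions (\ref{chiral}) are identified at the end. Theorem 2
then needs the anomalous brackets of $\k\circ\Lm_L$ and $\k^{-1}\circ\Lm_R$, those of
the products, and a comparison of three Poisson-Lie structures. The later paper
\cite[Theorems 1--3]{K06} calculates the generators directly, in the setting of affine
Poisson groups. It still obtains non-degeneracy from an explicit inverse, and those
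theorems do not concern the products.

We identify the actions first, so that the commutation relations come for free.
Theorem 2 then rests on one observation: the action (\ref{qL}) multiplies $K$ and
$\k(\Lm_L(K))$ by the same factors on both sides, hence it simply conjugates their
ratio.

\medskip

\noindent Several of our tools are well known. The description of the bivector by
projectors is used in \cite{K}, and its rank is studied in \cite{AM,LM}. The relation
between equivariance and the Poisson property of a moment map is due to Lu \cite{Lu};
we prove the few lines of it that we need. Moment maps with values in a coset space
of the double come from \cite{AKS}. The twisted action generated by a product of
moment maps is familiar in the non-anomalous case \cite{FR,AMW}. For the untwisted
double of a compact group, Feh\'er \cite{F} relates the quasi-adjoint action to
conjugation combined with dressing. Our contribution is the argument which avoids the
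calculations listed above.

\medskip

\noindent Section 2 contains two short lemmas and the proof of Theorem 1. Theorems 2
and 3 are proved in Sections 3.1 and 3.2, and Section 4 concludes.

\section{Twisted Heisenberg double}

\subsection{The group $B$ inside the double}

Let $L$ be a closed subgroup of $D$ whose Lie algebra $\cL$ is isotropic and
complementary to $\B$. For a decomposable double, both $G$ and $\k(G)$ are of this
kind. Let $P_\cL$ be the projector on $\B$ along $\cL$ and let $Q_\cL=1-P_\cL$. For
$X\in\D$, put
$$\theta_X=(db\,b^{-1},X).$$
This right-invariant $1$-form on $B$ depends only on $X$ modulo $\B$. We identify
$\B^*$ with $\cL$ by the metric, so that $\phi(y)=\theta_{d_ey}$ with $d_ey\in\cL$.

Let $\pi_\cL$ be the bivector of (\ref{PL}). If $dy=\theta_X$ at $b$, with $X\in\cL$,
then $X^k\nabla^R_{t_k}y=Q_\cL\Ad_b^{-1}X$. Since $P_\cL X=0$ and $\Ad_b$ preserves
$\B$, formula (\ref{PL}) becomes
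\begin{equation}\label{dress}
\pi_\cL(.,\theta_X)=-\bigl(P_\cL\Ad_bQ_\cL\Ad_b^{-1}X\bigr)\,b
=b\,P_\cL(\Ad_b^{-1}X),\qquad X\in\cL .
\end{equation}
Thus $\pi_\cL(\theta_X,\theta_Y)=(X,\Ad_bP_\cL\Ad_b^{-1}Y)$ for $X,Y\in\cL$. This
function vanishes at $e$, where its derivative along $t\in\B$ is
$-(X,[t,Y])=(t,[X,Y])$. Hence
\begin{equation}\label{lin}
d_e\{x,y\}_\cL=[d_ex,d_ey].
\end{equation}

\head{Lemma 1} Let $X\in\D$ and $b\in B$. Let $l(s)$ be a smooth curve in $L$, with
$l(0)=e$, such that $b(s)=e^{sX}b\,l(s)$ lies in $B$. Then
$$\dot b(0)=b\,P_\cL(\Ad_b^{-1}X),\qquad \dot l(0)=-Q_\cL(\Ad_b^{-1}X).$$

\head{Proof} Differentiation gives $\Ad_b^{-1}X=b^{-1}\dot b(0)-\dot l(0)$. The first
term lies in $\B$ and the second in $\cL$.
\stopproof

\subsection{Poisson-Lie symmetry}

From now on $\al$ is the bivector of (\ref{STS}). For $\mu:D\to B$ and $X\in\D$, we
write $V_\mu(X)=\al(.,\mu^*\theta_X)$.

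\head{Lemma 2} Let $(k,K)\mapsto k\cdot K$ be a left action of $L$ on $D$ in which each
$X\in\cL$ has the generator $V_\mu(X)$. Equip $B$ with $\{.,.\}_\cL$. Then:

\smallskip
\noindent a) The map $\mu$ realizes a global Poisson-Lie symmetry.

\noindent b) If $\mu(k\cdot K)\in k\,\mu(K)L$ for all $k\in L$, $K\in D$, then $\mu$
is Poisson.

\head{Proof} a) We have $w_\mu(y)=V_\mu(d_ey)$, and the generators of a left action
obey $[V_\mu(X),V_\mu(Y)]=-V_\mu([X,Y])$. Now use (\ref{lin}).

b) Apply Lemma 1 to $b(s)=\mu(e^{sX}\cdot K)$ and compare with (\ref{dress}). This gives
$\mu_*\al(.,\mu^*\theta_X)=\pi_\cL(.,\theta_X)$ for $X\in\cL$. These forms $\theta_X$
span every cotangent space of $B$.
\stopproof

\subsection{Anomalous realizations}

A vector $u\in T_KD$ can be split in two ways:
$$u=u_\G+u_\B\in K\G\oplus K\B,\qquad
u=u'_\G+u'_\B\in\k(\G)K\oplus\k(\B)K .$$
Each of the four subspaces is its own orthogonal complement. Let $\al^\sharp u$ be the
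vector obtained by inserting the covector $(u,.)$ in the second slot of $\al$. By
(\ref{STS}),
$$\al^\sharp u=(u,Kt_i)\,KT^i-(u,\k(T^i)K)\,\k(t_i)K,$$
that is,
\begin{equation}\label{key}
\al^\sharp u=u_\G-u'_\B=u'_\G-u_\B .
\end{equation}

\head{Proof of Theorem 1} a) The factorizations (\ref{fact}) are diffeomorphisms between
$D$ and $B\times G$. Their differentials are therefore invertible, which means that
$$K\G\cap\k(\B)K=0,\qquad K\B\cap\k(\G)K=0.$$
If $\al^\sharp u=0$, then (\ref{key}) puts $u_\G$ in the first intersection and $u_\B$
in the second. So $u=0$.

\medskip

\noindent b) Let $T\in\G$. By the uniqueness in (\ref{fact}), for $b\in B$ and $g\in G$,
$$\Lm_L(\k(b)Kg)=b\,\Lm_L(K),\qquad \Lm_R(\k(g)Kb^{-1})=b\,\Lm_R(K).$$
Write $\Lm_L^*\theta_T=(u,.)$ at $K$. The first identity gives $(u,K\G)=0$ and
$(u,\k(t)K)=(T,t)$ for $t\in\B$. In other words, $u_\B=0$ and $u'_\G=\k(T)K$.

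Write instead $\Lm_R^*\theta_T=(u,.)$. The second identity gives $(u,\k(\G)K)=0$ and
$(u,Kt)=-(T,t)$. In other words, $u'_\B=0$ and $u_\G=-KT$.

Substituting in (\ref{key}), we get
\begin{equation}\label{gen}
V_{\Lm_L}(T)=\k(T)K,\qquad V_{\Lm_R}(T)=-KT .
\end{equation}
These are the generators of the actions (\ref{chiral}), so Lemma 2a applies with $L=G$.
\stopproof

\section{Non-anomalous moment maps}

Both proofs in this section use the following consequence of (\ref{fact}):
\begin{equation}\label{coset}
\Lm_R(K)\,\k(G)=K^{-1}\k(G).
\end{equation}

\subsection{Quasi-adjoint action}

Here $\k(B)=B$. Put $\beta=\k\circ\Lm_L$, so that $\beta(K)$ is the only element of $B$
in the coset $KG$, and $B_L=\beta\Lm_R$.

\head{Proof of Theorem 2} We check the hypotheses of Lemma 2 for $\mu=B_L$ and
$L=\k(G)$. With $k=\k(h)$, formula (\ref{qL}) reads $k\cdot K=kKc$, where
$c=\Xi_R(k\beta(K))$ is the only element of $G$ for which $k\beta(K)c\in B$. The element
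$k\beta(K)c$ lies in the coset $(k\cdot K)G$, hence
\begin{equation}\label{pair}
k\cdot K=k\,K\,c,\qquad \beta(k\cdot K)=k\,\beta(K)\,c .
\end{equation}

\noindent\emph{It is an action.} Clearly $e\cdot K=K$. Using (\ref{pair}) twice, we
find $c'\in G$ with $k'\cdot(k\cdot K)=k'kKcc'$ and $k'k\beta(K)cc'\in B$. By uniqueness,
$cc'$ is the factor belonging to $k'k$, so $k'\cdot(k\cdot K)=(k'k)\cdot K$.

\medskip

\noindent\emph{It is generated by $B_L$.} Let $X=\k(T)$ with $T\in\G$. The Leibniz rule
gives
$$dB_L\,B_L^{-1}=d\beta\,\beta^{-1}+\Ad_\beta(d\Lm_R\,\Lm_R^{-1}).$$
So at the point $K$ we have $B_L^*\theta_X=\Lm_L^*\theta_T+\Lm_R^*\theta_Y$, where
$Y=Q_\G(\Ad_{\beta(K)}^{-1}X)$. By (\ref{gen}), $V_{B_L}(X)=XK-KY$. On the other hand,
take $k=e^{sX}$ in (\ref{pair}). Lemma 1, for the subgroup $G$, gives $\dot c(0)=-Y$. The
generator of the action is therefore $XK-KY$ as well.

\medskip

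\noindent\emph{The map $B_L$ is equivariant.} By (\ref{coset}),
$B_L(K)\k(G)=\beta(K)K^{-1}\k(G)$. The factor $c$ cancels from the ratio of the two
equations (\ref{pair}), so
$$B_L(k\cdot K)\,\k(G)=k\,\beta(K)K^{-1}k^{-1}\,\k(G)=k\,B_L(K)\,\k(G).$$
Lemma 2 now gives all the claims about $B_L$.

\medskip

\noindent\emph{The map $B_R$.} Consider the isometry $\sigma(K)=\k^{-1}(K^{-1})$ as a map
from $(D,\k)$ to $(D,\k^{-1})$. It satisfies
$$\sigma_*(KX)=-\k^{-1}(X)\sigma(K),\qquad \sigma_*(\k(X)K)=-\sigma(K)X,$$
so it exchanges the primed and the unprimed splitting. This exchange swaps the two equal
expressions in (\ref{key}), hence $\sigma$ is a Poisson diffeomorphism.

Applying $\sigma$ to (\ref{fact}) shows that $(D,\k^{-1})$ is decomposable. Its maps,
marked by hats, satisfy
$$\hat\Lm_L\circ\sigma=\Lm_R,\qquad \hat\Lm_R\circ\sigma=\Lm_L,\qquad
\hat\Xi_R\circ\sigma=\Xi_L .$$
Thus $B_R=\hat B_L\circ\sigma$. Since $\k^{-1}[h\Lm_R(K)]=\sigma(\Lm_R(K)^{-1}h^{-1})$,
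the action (\ref{qL}) of $(D,\k^{-1})$ sends $\sigma(K)$ to
$$\k^{-1}(h)\,\sigma(K)\,\Xi_L(\Lm_R(K)^{-1}h^{-1}).$$
This is the image of (\ref{qR}) under $\sigma$. The claims about $B_R$ are therefore those
already proved for $\hat B_L$.
\stopproof

\subsection{Subsymmetry}

We no longer assume $\k(B)=B$. Note that $P_\k=P_{\k(\G)}$. For $y\in Fun(B)$, we put
$\nabla y=T^i\nabla^R_{t_i}y$, a function with values in $\G$.

\head{Proof of Theorem 3} The group $C$ carries the Poisson-Lie bracket for which $\rho$
is Poisson. The differentials $d_e(\rho^*\xi)$, $\xi\in Fun(C)$, fill out $\cH$, so $\cH$ is a
subalgebra by (\ref{lin}). Since $\rho$ is a homomorphism,
$\rho^*\phi(\xi)=\phi(\rho^*\xi)$, and therefore $w_{\nu_R}(\xi)=w_{\Lm_R}(\rho^*\xi)$. By
Theorem 1, $\nu_R$ realizes a Poisson-Lie symmetry, in which $H$ acts by
$K\mapsto Kh^{-1}$.

To find the anomaly, let $x,y\in Fun(B)$ and $b=\Lm_R(K)$. Write $dy=\theta_T$ at $b$, with
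$T\in\G$, so that $\nabla y(b)=Q_\G\Ad_b^{-1}T$. By (\ref{gen}), the vector
$\{.,\Lm_R^*y\}_D$ at $K$ is $-KT$. By (\ref{coset}),
$\Lm_R(Ke^{-sT})\in e^{sT}b\,\k(G)$, so Lemma 1 shows that $\Lm_R$ sends this vector to
$b\,P_\k(\Ad_b^{-1}T)$. By (\ref{dress}), the vector $\{.,y\}_\G$ at $b$ is
$b\,P_\G(\Ad_b^{-1}T)$. We subtract, use $P_\k-P_\G=P_\k Q_\G$ and apply $dx$:
\begin{equation}\label{anom}
\{\Lm_R^*x,\Lm_R^*y\}_D-\Lm_R^*\{x,y\}_\G=\Lm_R^*(\nabla x,P_\k\nabla y).
\end{equation}
Now let $x,y\in\rho^*Fun(C)$. They are constant on the cosets $bN$, so $\nabla x$ and
$\nabla y$ take values in $\cH$, and at $b=e$ these values are arbitrary. Hence $\nu_R$ is
Poisson if and only if $(\cH,P_\k\cH)=0$. As $\B\cap\cH^\perp=\N$, this is the condition
$P_\k(\cH)\subset\N$.
\stopproof

\head{Remark} Formula (\ref{anom}) is Eq.~(12b) of \cite{K}, and the map $\sigma$ turns it
into Eq.~(12a). These are the starting point of the symmetry proofs there, whereas our
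proofs of Theorems 1 and 2 do not use them. Taking $N=\{e\}$, we see that $\Lm_R$ itself is
non-anomalous exactly when $\k(\G)=\G$.

\section{Conclusions and outlook}

We have derived the three theorems of \cite{K} from formula (\ref{key}) and from the way
the moment maps transform as cosets. This also explains the anomaly. The map $\Lm_R$
generates an action of $G$, but it is equivariant as a map into $D/\k(G)$, and
(\ref{anom}) measures the mismatch between the two subgroups. For $B_L$ both roles are
played by $\k(G)$, so no anomaly arises.

\medskip

\noindent Formula (\ref{key}) does not need decomposability. For any twisted Heisenberg
double, it shows that the kernel of $\al^\sharp$ at $K$ is
$(K\G\cap\k(\B)K)\oplus(K\B\cap\k(\G)K)$, in agreement with \cite{AM,LM}. We have not
addressed the analytic questions raised by the doubles of loop groups, which occur in the
applications to WZW models.

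\begin{thebibliography}{99}

\bibitem{AKS} A. Alekseev and Y. Kosmann-Schwarzbach, Manin pairs and moment maps,
{\it J. Diff. Geom.} {\bf 56} (2000) 133--165, [math/9909176]

\bibitem{AM} A.Yu. Alekseev and A.Z. Malkin, Symplectic structures associated to
Lie-Poisson groups, {\it Commun. Math. Phys.} {\bf 162} (1994) 147--174, [hep-th/9303038]

\bibitem{AMW} A. Alekseev, E. Meinrenken and C. Woodward, Linearization of Poisson actions
and singular values of matrix products, {\it Ann. Inst. Fourier} {\bf 51} (2001)
1691--1717, [math/0012112]

\bibitem{F} L. Feh\'er, Poisson reductions of master integrable systems on doubles of
compact Lie groups, [arXiv:2208.03728]

\bibitem{FR} H. Flaschka and T. Ratiu, A convexity theorem for Poisson actions of compact
Lie groups, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 29} (1996) 787--809

\bibitem{K04} C. Klim\v c\'\i k, Quasitriangular WZW model, {\it Rev. Math. Phys.}
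{\bf 16} (2004) 679--808, [hep-th/0103118]

\bibitem{K} C. Klim\v c\'\i k, On moment maps associated to a twisted Heisenberg double,
[math-ph/0602048]

\bibitem{K06} C. Klim\v c\'\i k, $q\to\infty$ limit of the quasitriangular WZW model,
[math-ph/0611066]

\bibitem{LM} D. Li-Bland and E. Meinrenken, Courant algebroids and Poisson geometry,
[arXiv:0811.4554]

\bibitem{Lu} J.-H. Lu, Momentum mappings and reduction of Poisson actions, in
{\it Symplectic geometry, groupoids, and integrable systems}, MSRI Publ. {\bf 20}
(Springer, New York, 1991) 209--226

\bibitem{LW} J.-H. Lu and A. Weinstein, Poisson Lie groups, dressing transformations, and
Bruhat decompositions, {\it J. Diff. Geom.} {\bf 31} (1990) 501--526

\bibitem{ST1} M. Semenov-Tian-Shansky, Dressing transformations and Poisson group actions,
{\it Publ. RIMS Kyoto Univ.} {\bf 21} (1985) 1237--1260

\bibitem{ST2} M. Semenov-Tian-Shansky, Poisson Lie groups, quantum duality principle and
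the twisted quantum double, {\it Theor. Math. Phys.} {\bf 93} (1992) 1292--1307,
[hep-th/9304042]

\end{thebibliography}
\end{document}
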